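# A short proof of the Cao–Kiah expansion for singleton–pair codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao and Kiah found the first finite-size correction to the expected random-access time of the singleton–pair incidence code. We give a short discrete proof whose only outside ingredient is Cayley's formula. The main simplification is that all large components are controlled by a trivial bound applied to a larger code. The same proof gives an expansion to every order. We also prove their theorem on the optimal sampling ratio for MDS codes from a single convexity identity.

## 1. The theorem and its background

Fix a field, an integer $k\ge2$ and $0<\alpha<1$. Draw columns independently, with replacement, as follows:

- each *singleton* $e_i$, $1\le i\le k$, has probability $\alpha/k$;
- each *pair* $e_i-e_j$, $1\le i<j\le k$, has probability $p=(1-\alpha)/\binom k2$.

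Let $T$ be the number of draws until $e_1$ lies in the span of the drawn columns. Put
$$
\Phi_k(\alpha)=\frac{\mathbb E T}{k},\qquad x=\frac{2(1-\alpha)}{2-\alpha}\in(0,1),
$$
and note that $(2-x)/2=1/(2-\alpha)$.

Let $c_{s,j}$ be the number of connected graphs on $s$ labelled vertices with $j$ edges. Cayley's formula says that $c_{s,s-1}=s^{s-2}$. Write $a_s=c_{s,s}$ and $\operatorname{Li}_2(x)=\sum_{s\ge1}x^s/s^2$.

**Theorem 1** (Cao–Kiah [1, Theorem 13]). *For fixed $0<\alpha<1$,*
$$
\Phi_k(\alpha)=\frac{2-x}{2x}\operatorname{Li}_2(x)+\frac{A(\alpha)}{k-1}+O_\alpha(k^{-2}),
$$
*where*
$$
A(\alpha)=\frac{2-x}{2}\sum_{s\ge1}\frac{x^{s-1}}{s^2}
\left[-\frac{(s-1)(s-2)}2+x\left(\frac{a_s}{s^{s-2}}+\frac{s^2-1}{2}\right)\right].
$$

### Previous work

The leading term is due to Hofmeister, Bitar and Yaakobi [2], for binary codes under peeling decoding. Bar-Lev, Elishco and Gabrys [3] proved the same limit under optimal decoding, for arbitrary fields and random nonzero coefficients.

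To my knowledge, the only previous proof of the correction term is that of [1]. It uses exponential generating functions and the Laplace–Borel transform to write $\Phi_k$ as a sum of integrals. It then separates tree, unicyclic and remaining components. An appendix truncates both time and component size, bounds three tail regions, and estimates the three contributions separately by Taylor expansions and Gamma integrals.

### What is new

The proof below has three steps.

1. A waiting-time calculation writes $\mathbb ET$ as a finite sum of positive rational terms.
2. The same terms, with larger multiplicities, give the recovery time of a larger code. Since recovery takes no longer than waiting for $e_1$ itself, large components are negligible.
3. The remaining terms are expanded by geometric series.

There are no transforms, integrals or time cutoffs, and one estimate covers components with any number of cycles. No result of [1] is used. The argument proves the following stronger statement at no extra cost.

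**Theorem 2.** *There are explicit functions $B_0(x),B_1(x),\dots$ such that, for every integer $R\ge1$ and every $\alpha_0\in(0,1)$,*
$$
(2-\alpha)\,\Phi_k(\alpha)=\sum_{r=0}^{R-1}\frac{B_r(x)}{(k-1)^r}+O_{R,\alpha_0}(k^{-R})
$$
*uniformly for $\alpha_0\le\alpha<1$. Moreover, $B_0=\operatorname{Li}_2(x)/x$ and $B_1=(2-\alpha)A(\alpha)$.*

Theorem 1 is the case $R=2$. Section 3, which is independent, gives a short proof of the only other theorem of [1] whose proof needs an appendix.

### Sources of the ideas

Recovery is described through graph components in [1, 3, 4]. Formula (2) below is an analogue of a formula used for random minimum spanning trees by Cooper, Frieze, Ince, Janson and Spencer [5, Section 2], who obtain theirs from a beta integral. Step 2 is in the spirit of the change of measure between random graphs of different orders in Ráth [6, Lemma 2.1]. Everything needed, apart from Cayley's formula, is proved here.

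## 2. Proof of Theorems 1 and 2

Put $n=k-1$. Define $N$ by $pN=\alpha/k+np$, the total probability of the columns involving a given coordinate. Each singleton then has probability $p(N-n)$. Since $kpN=2-\alpha$, we have
$$
x=\frac nN,\qquad (2-\alpha)\Phi_k=Np\,\mathbb ET. \tag{1}
$$
Every integer $n\ge1$ and real $N>n$ arise from some choice of $k$ and $\alpha$.

### Step 1. An exact formula

Regard the drawn pairs as edges on $\{1,\dots,k\}$, and let $S$ be the vertex set of the component of $1$. If some $e_i$ with $i\in S$ has been drawn, telescoping along a path from $i$ to $1$ recovers $e_1$. Otherwise, the sum of the coordinates in $S$ vanishes on every drawn column but not on $e_1$, so $e_1$ is not recovered.

Let $H$ be a connected graph with $1\in V(H)\subseteq\{1,\dots,k\}$. Say that the process is *in state $H$* if the drawn columns whose supports meet $V(H)$ are exactly the edges of $H$. By the preceding paragraph, the process is in exactly one such state at each of the times $0,\dots,T-1$, and in none afterwards. Thus $T$ is the total time spent in these states.

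Suppose $H$ has $s$ vertices and $j$ edges. The columns meeting $V(H)$ have total probability $pD$, where
$$
D=sN-\binom s2,
$$
because summing over vertices counts each internal pair twice. We have $D>j$, since these columns include singletons as well as the edges of $H$.

State $H$ is reached exactly when the first $j$ distinct columns drawn that meet $V(H)$ are the edges of $H$. This has probability
$$
\frac jD\cdot\frac{j-1}{D-1}\cdots\frac1{D-j+1}.
$$
Once reached, the state lasts until a new column meeting $V(H)$ is drawn, and it never recurs. This takes $1/(p(D-j))$ draws on average. Summing over $H$ gives
$$
p\,\mathbb ET=\sum_{s=1}^{n+1}\binom n{s-1}I_s(N),
\qquad
I_s(N)=\sum_{j=s-1}^{\binom s2}\frac{c_{s,j}\,j!}{D(D-1)\cdots(D-j)}. \tag{2}
$$
By (1), the quantity to be expanded is
$$
(2-\alpha)\Phi_k=\sum_{s=1}^{n+1}w_s,\qquad w_s=N\binom n{s-1}I_s(N).
$$

### Step 2. Large components

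The key point is that $I_s(N)$ does not depend on $n$. Let $M=\lfloor (n+N)/2\rfloor$, so that $n\le M<N$, and apply (2) to the code with parameters $(M,N)$. Recovery takes no longer than waiting for the column $e_1$, whose probability in that code is $N-M$ times that of a pair. Hence
$$
\sum_{s=1}^{M+1}\binom M{s-1}I_s(N)\le\frac1{N-M}.
$$
All terms are positive, and $\binom n{s-1}\le(n/M)^{s-1}\binom M{s-1}$. So, for every integer $m\ge0$,
$$
\sum_{m<s\le n+1}w_s\le\frac N{N-M}\Big(\frac nM\Big)^m\le\frac2{1-x}\Big(\frac nM\Big)^m. \tag{3}
$$
Since $M/n\ge\frac12(1+1/x)-1/n$, the ratio $n/M$ is bounded away from $1$ for large $n$.

### Step 3. Expansion

Put $h=1/n$, so that $N=1/(xh)$. Taking a factor $sN$ out of each $D-i$ in (2) gives
$$
w_s=\sum_{j=s-1}^{\binom s2}\gamma_j\,x^j\,h^{j-s+1}\,
\frac{\prod_{i=0}^{s-2}(1-ih)}{\prod_{i=0}^{j}(1-\lambda_ih)}, \tag{4}
$$
where
$$
\gamma_j=\frac{c_{s,j}\,j!}{(s-1)!\,s^{j+1}},\qquad
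\lambda_i=x\Big(\frac{s-1}2+\frac is\Big).
$$
For every $s\ge1$, expand the right side of (4) as a power series $\sum_{r\ge0}w_{s,r}h^r$.

Only $j=s-1$ and $j=s$ contribute to the first two coefficients. We have $\gamma_{s-1}=s^{-2}$, $\gamma_s=a_s/s^s$ and $\sum_{i=0}^{s-1}\lambda_i=x(s^2-1)/2$. Therefore
$$
w_{s,0}=\frac{x^{s-1}}{s^2},\qquad
w_{s,1}=\frac{x^{s-1}}{s^2}\left[-\frac{(s-1)(s-2)}2+x\,\frac{s^2-1}2\right]+\frac{a_sx^s}{s^s}. \tag{5}
$$

Two crude observations bound all the coefficients.

*The numbers $\gamma_j$.* A connected graph that is not a tree is obtained by adding an edge to a connected graph. So $c_{s,j+1}\le\binom s2c_{s,j}$ for $s-1\le j<\binom s2$, and
$$
\gamma_{j+1}\le\binom s2\frac{j+1}s\,\gamma_j\le\frac{s^3}4\,\gamma_j .
$$

*The quotient in (4).* Replacing each numerator factor $1-ih$ by $(1-ih)^{-1}$ shows that the coefficient of $h^q$ in the quotient has absolute value at most $\Lambda^q$, where $\Lambda=\sum_{i=0}^{s-2}i+\sum_{i=0}^j\lambda_i$. Each of these $\lambda_i$ is at most $s-1$, so
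$$
\Lambda\le\frac{(s-1)(s-2)}2+\left(\binom s2+1\right)(s-1)=\frac{s^2(s-1)}2\le\frac{s^3}2 .
$$

Together these give
$$
|w_{s,r}|\le\frac{x^{s-1}}{s^2}\sum_{\ell=0}^r\Big(\frac{s^3}4\Big)^{\ell}\Big(\frac{s^3}2\Big)^{r-\ell}\le s^{3r-2}x^{s-1}. \tag{6}
$$
Thus $B_r(x):=\sum_{s\ge1}w_{s,r}$ converges absolutely. By (5), $B_0$ and $B_1$ have the stated values.

Finally, take $m=\lfloor(n/2)^{1/3}\rfloor$. For $s\le m$ we have $s^3h\le\frac12$. In particular each $\lambda_ih<1$, so the power series converges to $w_s$, and (6) gives
$$
\sum_{s\le m}\Big|w_s-\sum_{r<R}w_{s,r}h^r\Big|
\le2h^R\sum_{s\ge1}s^{3R-2}x^{s-1}=O(n^{-R}).
$$
The terms with $s>m$ contribute an amount exponentially small in $m$, both to $\sum_s w_s$, by (3), and to each $B_r$, by (6). These contributions are therefore also $O(n^{-R})$.

All the bounds are uniform when $x$ is bounded away from $1$, as it is for $\alpha\ge\alpha_0$. This proves Theorem 2, and hence Theorem 1. $\qquad\blacksquare$

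## 3. The optimal sampling ratio for MDS codes

Fix $\rho>0$. For $\sigma>0$, let $v=v(\sigma)\in(0,1)$ be the unique solution of $v+\rho v^\sigma=\rho$, and put
$$
\Psi(\sigma)=(1+\rho\sigma)(1-v).
$$
By [1, Theorem 7], this is the limiting normalized recovery time of a systematic MDS code of dimension $k$ and redundancy $(\rho+o(1))k$, when each parity column is $\sigma$ times as likely as each systematic column. We do not need that interpretation.

**Theorem 3** (Cao–Kiah [1, Theorem 8]). *The function $\Psi$ has a unique global minimizer on $(0,\infty)$. It lies in $(0,1)$ and is characterized by*
$$
\rho(1-v)\,[v+\sigma(\rho-v)]=-(1+\rho\sigma)\,v(\rho-v)\ln v. \tag{7}
$$

The proof in [1] computes $\Psi''$ at a stationary point and shows it is positive through several substitutions and auxiliary inequalities. Instead, we observe that $\Psi$ is strictly convex as a function of $v$.

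*Proof.* Solving for $\sigma$ gives
$$
\sigma=\frac{-\ln(1-v/\rho)}{-\ln v},\qquad 0<v<\min\{1,\rho\}.
$$
The numerator and denominator are positive, with positive and negative derivative respectively. Hence $d\sigma/dv>0$, and $\sigma$ runs over $(0,\infty)$. We may therefore use $v$ as the variable.

Since $(1-v)/(-\ln v)=\int_0^1v^t\,dt$, expanding $-\ln(1-v/\rho)$ gives
$$
\Psi=1-v+\sum_{j\ge1}\frac{\rho^{1-j}}j\int_0^1v^{j+t}\,dt .
$$
Each $v^{j+t}$ with $t>0$ is strictly convex, so $\Psi$ is strictly convex in $v$.

Now $\Psi\to1$ as $v\to0$, and $\Psi=1$ at $v=\rho/(1+\rho)$, where $\sigma=1$. By Rolle's theorem there is a stationary point with $0<\sigma<1$. By strict convexity it is the only stationary point and the unique global minimizer.

Finally, implicit differentiation gives
$$
v'(\sigma)=\frac{-v(\rho-v)\ln v}{v+\sigma(\rho-v)}.
$$
So the stationarity condition $\rho(1-v)=(1+\rho\sigma)v'(\sigma)$ is exactly (7). $\qquad\blacksquare$

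## References

[1] J. Cao and H. M. Kiah, *Analytic combinatorial method for coded coupon collection*, arXiv:2611.41171, 2026.

[2] C. Hofmeister, R. Bitar and E. Yaakobi, *Random access expectation in DNA data storage: asymptotic analysis through fountain codes*, arXiv:2605.10919, 2026.

[3] D. Bar-Lev, O. Elishco and R. Gabrys, *A $\pi/4$ lower bound for random access in symmetric linear ensembles under optimal decoding*, arXiv:2610.38446, 2026.

[4] A. Boruchovsky, O. Elishco, R. Gabrys, A. Gruica, I. Tamo and E. Yaakobi, *Making it to first: the random access problem in DNA storage*, IEEE Trans. Inform. Theory 72 (2026), 5623–5638; arXiv:2501.12274.

[5] C. Cooper, A. Frieze, N. Ince, S. Janson and J. Spencer, *On the length of a random minimum spanning tree*, arXiv:1208.5170.

[6] B. Ráth, *A moment-generating formula for Erdős–Rényi component sizes*, arXiv:1707.05169.
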